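\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\subjclass[2020]{Primary 11G20; Secondary 14H25, 14H30.}

\begin{document}

\title{The maximal covers of the Ree curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skabelund constructed a cyclic cover of the Ree curve which is maximal over $\FF_{q^6}$.
We prove that it is universal: every $\FF_{q^6}$-maximal curve which covers the Ree curve is one of its quotients.
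No assumption is made on the degree, genus, Galois group or ramification of the cover, or on the points which split in it.
For the Suzuki curve we prove a weaker statement.
There Skabelund's cover has the largest genus among all $\FF_{q^4}$-maximal curves reached by a tower of abelian covers defined over $\FF_q$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{curve} we mean a smooth, projective, geometrically irreducible one.
A curve of genus $g$ over $\FF_{\ell^2}$ has at most $\ell^2+1+2g\ell$ rational points, and it is \emph{maximal} when it has exactly this many.
Maximality passes from a curve to every curve that it covers (see \cite{Lachaud}, Prop.\ 6).
The opposite direction is much less understood, and there is no general way to find the maximal curves lying above a given one.

The Deligne-Lusztig curves are natural test cases.
Giulietti and Korchm\'aros \cite{GK} found a cyclic cover of the Hermitian curve which is maximal over a cubic extension of the base field.
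Skabelund \cite{Sk} found analogous covers $\widetilde S\to S$ and $\widetilde R\to R$ of the Suzuki and Ree curves over $\FF_q$, and proved that they are maximal over $\FF_{q^4}$ and $\FF_{q^6}$, respectively.
He also proved the maximality of the corresponding ray class field covers.
These are the largest abelian covers which are tame over the $\FF_q$-rational points, unramified elsewhere, and completely split over the other points rational over the larger field.
Answering his question, Tafazolian \cite{Taf1} showed that the ray class field covers are $\widetilde S$ and $\widetilde R$ themselves.
In related work, Giulietti, Montanucci, Quoos and Zini \cite{GMQZ} showed that $\widetilde S$ and $\widetilde R$ are not Galois covered by the Hermitian curve, and Ma and Wang \cite{MW1} exhibited families of maximal elements for the covering order.

The theorems of Skabelund and Tafazolian concern covers whose Galois group, ramification and splitting are prescribed in advance.
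In this paper we remove all three conditions for the Ree curve.
We prove that \emph{the $\FF_{q^6}$-maximal curves covering $R$ are exactly the intermediate curves of $\widetilde R\to R$} (Theorem \ref{main} and Corollary \ref{cor}).
Thus maximality alone forces a separable cover of $R$ to be cyclic and tame, to ramify only over $R(\FF_q)$, and to split at every other $\FF_{q^6}$-rational point.
The corresponding statement for the Hermitian curve over $\FF_{q_0^2}$ is false, since that curve is covered by the Hermitian curve over $\FF_{q_0^6}$ as well as by the Giulietti-Korchm\'aros curve.

The proof rests on the fact that $R$ has no points of degree $2$, $3$, $4$ or $5$.
A maximal curve $Y$ carries a Hermitian form in two variables, which underlies the embedding theorem of Korchm\'aros and Torres \cite{KT}.
When $Y$ covers $R$, we restrict the logarithmic derivative of this form to the curves lying over the graphs of the Frobenius map of $R$ and of its square.
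Both restrictions have few poles, and the two graphs are tangent to order $q$ at every rational point.
Comparing the restrictions shows that each point of $R(\FF_q)$ is totally ramified in $Y$.

In section \ref{sec R} we recall the facts we need about $R$ and treat the totally ramified case.
Section \ref{sec covers} contains the main theorem and its proof.
In section \ref{sec S} we turn to the Suzuki curve, for which we obtain a sharp bound on the genus in a restricted class of covers, but no classification.

\section{The Ree Curve}\label{sec R}

Let $q_0\geq 3$ be a power of $3$. Until section \ref{sec S} we put
\[
  q=3q_0^2,\qquad \ell=q^3,\qquad k=\FF_{\ell^2},\qquad N=\ell+1,\qquad m=q-3q_0+1 .
\]
Points are geometric points unless stated otherwise.
The Ree curve $R/\FF_q$ is given by
\[
  y^q-y=x^{q_0}(x^q-x),\qquad z^q-z=x^{2q_0}(x^q-x) .
\]
Write $F$ for its Frobenius map over $\FF_q$, and $D$ for the set $R(\FF_q)$, which we also regard as a divisor.
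The curve $R$ is maximal over $k$, and its zeta function shows that
\begin{equation}\label{nopoints}
  \#D=N,\qquad R(\FF_{q^i})=D\quad\text{for }1\leq i\leq 5
\end{equation}
(see \cite{HP}, or \cite{Taf2}, Prop.\ 3.1).
Its genus is $g_R=\frac32q_0(q-1)(q+q_0+1)$.
Setting $\kappa=2g_R-2+N$, we have
\begin{equation}\label{kappa}
  \kappa=\frac{q-1}{m}\,N\leq\frac{26}{19}\,N,\qquad \#R(k)=\ell\kappa+N .
\end{equation}
For $e$ dividing $m$, let $R_e\to R$ be the cover given by $t^e=x^q-x$.
It is totally ramified over $D$.
The curve $\widetilde R=R_m$ is maximal over $k$ by \cite{Sk}, Theorem 4.1, and hence so is every $R_e$.

We use two standard properties of a curve $Y$ which is maximal over $k$ (\cite{FGT}, \S1).
If $O\in Y(k)$ and $\Phi$ is the Frobenius map over $k$, then
\begin{equation}\label{fund}
  \ell P+\Phi(P)\sim NO\qquad\text{for every point }P\text{ of }Y,
\end{equation}
and both $\ell$ and $\ell+1$ are non-gaps at $O$.
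Note also that the Hasse-Weil bound over $k$ may be written as $N^2+\ell(2g-2)$.

\begin{lemma}\label{gon}
  A nonconstant function on $R$ has degree at least $N/(q+1)$.
\end{lemma}

\begin{proof}
  The maps $\varphi$ and $\varphi\circ F$ from $R$ to $\PP^1$ are distinct, so they agree at no more than $(q+1)\deg\varphi$ points.
  They agree on $D$.
\end{proof}

\begin{lemma}\label{genus}
  If $Y$ is maximal over $k$ and $Y\to R$ is a cover of degree $e$ defined over $k$, then $2g_Y<\frac75eN$.
\end{lemma}

\begin{proof}
  We have $2g_Y\ell<\#Y(k)\leq e(\ell\kappa+N)$, so $2g_Y/e<\kappa+2<\frac75N$ by \eqref{kappa}.
\end{proof}

The next proposition is a mild extension of \cite{Sk}, Theorem 5.2 and \cite{Taf1}, Theorem 1.1.
Its proof combines the point count of the former with the final step of the latter.

\begin{proposition}\label{total}
  Let $Y$ be maximal over $k$, and let $Y\to R$ be a separable cover of degree $e$, defined over $k$ and totally ramified at every point of $D$.
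  Then $e$ divides $m$ and $Y\cong R_e$ over $R$.
\end{proposition}

\begin{proof}
  Let $\delta$ be the degree of the different.
  By the Hurwitz formula,
  \[
    N^2+\ell\bigl(e(\kappa-N)+\delta\bigr)=\#Y(k)\leq e\ell\kappa+N,
  \]
  that is, $\delta\leq(e-1)N$.
  The points over $D$ already contribute at least $(e-1)N$ to $\delta$, so equality holds throughout.
  Hence the cover is tame, unramified outside $D$, and completely split over $R(k)\setminus D$.

  The same applies to $\widetilde R$.
  These three properties therefore hold for the compositum $Y'$ of $\widetilde R$ and the Galois closure of $Y\to R$.
  In particular the constant field of $Y'$ is $k$.
  Let $e'$ be the degree of $Y'\to R$, let $n$ be the number of points of $Y'$ over $D$, and let $n_1$ of them be $k$-rational.
  Then $2g_{Y'}-2=e'\kappa-n$ and $\#Y'(k)=e'\ell\kappa+n_1$, so the Hasse-Weil bound reads $n_1+\ell n\leq N^2$.
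  A totally ramified point of $D$ contributes $N$ to the left side, and any other contributes at least $2\ell>N$.
  So every point of $D$ is totally ramified and $Y'$ is maximal.
  The Galois group is a tame inertia group, and hence is cyclic.

  By \eqref{fund}, there is a function on $Y'$ with divisor $N(P-P')$, where $P\neq P'$ lie over $D$.
  The Galois group multiplies it by constants and fixes a third point, so the function is invariant.
  It thus comes from a function of degree $N/e'$ on $R$, and Lemma \ref{gon} gives $e'\leq q+1<2m$.
  As $m$ divides $e'$, we get $Y'=\widetilde R$.
\end{proof}

\section{Covers of the Ree Curve}\label{sec covers}

Throughout this section, $Y$ is a curve which is maximal over $k$, and $\pi\colon Y\to R$ is a separable cover defined over $k$.
We write $e$ for its degree and $\delta$ for the degree of its different, and put $K=k(R)$ and $E=k(Y)$.

\begin{theorem}\label{main}
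  Let $Y$ be any curve maximal over $\FF_{q^6}$, and let $Y\to R$ be any separable cover defined over $\FF_{q^6}$.
  Then its degree $e$ divides $q-3q_0+1$, and $Y$ is isomorphic over $R$ to the cover $t^e=x^q-x$.
\end{theorem}

We will need a linear analogue of Kneser's addition theorem.
For subspaces $A,B$ of a field extension, let $AB$ denote the span of the products $ab$.
The \emph{stabilizer} of a nonzero subspace $A$ of a finite extension is the intermediate field $\{c: cA\subset A\}$.

\begin{theorem}[Hou-Leung-Xiang \cite{HLX}]\label{HLX}
  Let $A$ and $B$ be nonzero $K$-subspaces of a finite separable extension of $K$, and let $H$ be the stabilizer of $AB$.
  Then
  \[
    \dim_KAB\geq\dim_KA+\dim_KB-\dim_KH .
  \]
\end{theorem}

\begin{lemma}\label{kneser}
  Let $U$ be a $K$-subspace of a finite separable extension $E'/K$ which contains $1$ and generates $E'$.
  Suppose that $U^n\neq E'$, where $n\geq1$.
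  Let $H$ be the stabilizer of $U^n$, and put $d_i=\dim_HU^iH$.
  Then $d_1\geq2$, and $d_{i+j}\geq d_i+d_j-1$ whenever $i+j\leq n$.
  Moreover, $\dim_KU^n\geq\frac12(n+1)\dim_KU$.
\end{lemma}

\begin{proof}
  If $d_1=1$ then $U\subset H$, so $H=E'$ and $U^n=E'$.
  For $i\leq n$, an element stabilizing $U^iH$ also stabilizes $U^nH=U^n$, so the stabilizer of $U^iH$ is $H$.
  Theorem \ref{HLX} now gives the second assertion.
  Finally, $d_n\geq n(d_1-1)+1\geq\frac12(n+1)d_1$, and we multiply by $[H:K]$.
\end{proof}

Fix a point $O\in Y(k)$ which does not lie over $D$.
One exists because $\#Y(k)>2g_Y\ell\geq e(2g_R-2)\ell>eN$.
Let $\psi\colon Z\to R$ be the Galois closure of $\pi$ over $\bar k$.
There are $e$ maps $\sigma\colon Z\to Y$ over $R$, each of degree $(\deg\psi)/e$.

\subsection{Covers with a Large Different}

We first bound the degree of a heavily ramified cover.
The argument is in the spirit of Castelnuovo's theory: in a plane model of $Y$, the fibers of such a cover lie on conics.

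\begin{lemma}\label{heavy}
  If $\delta\geq\frac9{10}eN$, then $e\leq10(q+1)$.
\end{lemma}

\begin{proof}
  We may assume that $e>40$.
  Choose $u,v\in E$ with pole divisors $\ell O$ and $NO$.
  They generate $E$, because their degrees are coprime.
  Let $V$ be the $K$-span of $1,u,v$, and put $n=\lceil e/5\rceil$, so that $2n<\frac9{20}e$.
  The vector bundle $\pi_*\mc O_Y(2nNO)$ has degree $2nN-\delta/2<0$, so its global sections do not span its generic fiber $E$.
  Hence $V^{2n}\neq E$.

  Apply Lemma \ref{kneser} to $V^{2n}$, and put $h=[H:K]$.
  Then $e>hd_{2n}>hn(d_2-1)$, and so
  \[
    2h(d_1-1)\leq h(d_2-1)\leq4 .
  \]
  If $h=1$, this says that $\dim_KV^2\leq5$.
  Otherwise $h=2$ and $d_1=2$.
  In that case a nonzero linear form over $H$ vanishes at $(1,u,v)$, and its norm is a nonzero quadratic form over $K$ vanishing there.
  So $\dim_KV^2\leq5$ in both cases.

  Let $W\subset K^6$ be the space of linear relations among the functions $1,u,v,u^2,uv,v^2$.
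  It is nonzero.
  It contains no nonzero constant vector, since these functions have distinct pole orders.
  Therefore some ratio $\varphi\in K$ of Pl\"ucker coordinates of $W$ is nonconstant.
  Over the function field of $Z$, the space $W$ is the kernel of the $e\times6$ matrix whose rows are the pullbacks of the six functions by the maps $\sigma$.
  Choose a maximal independent set of rows; it has at most five elements.
  Up to signs and a common factor, the Pl\"ucker coordinates are the maximal minors of these rows.
  The minors are sections of the tensor product of at most five line bundles $\sigma^*\mc O_Y(2NO)$, which has degree at most $10N(\deg\psi)/e$.
  So $\varphi$ has degree at most $10N/e$ on $R$, and Lemma \ref{gon} finishes the proof.
\end{proof}

\subsection{A Logarithmic Differential}

For $j\in\ZZ/6\ZZ$, let $\pi_j\colon Y_j\to R$ be the cover obtained from $\pi$ by raising all coefficients to the power $q^j$, and put $E_j=k(Y_j)$.
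Each $Y_j$ is maximal, and each $\pi_j$ has the same $e$ and $\delta$ as $\pi=\pi_0$.
We write $F\colon Y_j\to Y_{j+1}$ for the relative Frobenius map of degree $q$.
It lies over $F\colon R\to R$, so it gives a bijection between the fibers over each point of $D$.
On $Y$ we have $F^6=\Phi$.

On the surface $Y\times Y_3$, with points $(P,Q)$, consider the graphs
\[
  \Gamma=\{Q=F^3P\},\qquad \Gamma'=\{P=F^3Q\}.
\]
The divisor $\Gamma+\Gamma'$ cuts out $\ell P+\Phi(P)$ on $Y\times\{F^3P\}$ and $N\cdot F^3O$ on $\{O\}\times Y_3$.
By \eqref{fund} and the seesaw principle, there is a function $\theta$ defined over $k$ with
\begin{equation}\label{seesaw}
  \operatorname{div}\theta=\Gamma+\Gamma'-N(O\times Y_3)-N(Y\times F^3O).
\end{equation}
Let $\omega=d_P\theta/\theta$ be its logarithmic derivative in the first variable, a rational section of $p_1^*\Omega_Y$.
The curves $\Gamma$ and $Y\times F^3O$ have local equations which are killed by $d_P$.
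So the only poles of $\omega$ are simple poles along $\Gamma'$ and $O\times Y_3$.
Near a point $(P,Q)$ of $\Gamma'$ with $P\neq O$ we have
\begin{equation}\label{local}
  \omega=\frac{d\xi}{p_1^*\xi-p_2^*(\xi\circ F^3)}+(\text{regular section}),
\end{equation}
where $\xi$ is a local parameter at $P$.

For $j=1,2$, we pull $\omega$ back along the map
\[
  Y\times_RY_j\longrightarrow Y\times Y_3,\qquad (P,T)\longmapsto(P,F^{3-j}T).
\]
The image lies over the graph $\{b=F^{3-j}a\}$ in $R\times R$, whereas $\Gamma'$ lies over the graph $\Lambda=\{a=F^3b\}$.
These graphs meet in the fixed point scheme of $F^{6-j}$, which is the reduced divisor $D$ by \eqref{nopoints}.
In particular the pullback is defined, and we write it as
\[
  w_j\,dx,\qquad w_j\in E\otimes_KE_j .
\]
Let $E^\vee$ be the dual of $E$ over $K$.
Define a homomorphism of $K$-algebras
\[
  \rho_j\colon\Sym E^\vee\to E_j,\qquad \rho_j(\lambda)=(\lambda\otimes1)(w_j)\quad\text{for }\lambda\in E^\vee .
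\]
Let $\mc P_n\subset\Sym E^\vee$ be the space of polynomials of degree at most $n$, and put $U=\rho_1(\mc P_1)$.
Then $1\in U$, $w_1\in E\otimes_KU$, and $U^n=\rho_1(\mc P_n)$.

The poles of $w_j$ distinguish the points over $D$.
To be precise, fix $a\in D$, an algebraic closure $\KK$ of $\bar k(R)$, and a valuation of $\KK$ centered at $a$.
Each $K$-embedding $E_j\to\KK$ is centered at a point of $Y_j$ over $a$, and every such point occurs.
Let $\sigma\colon E\to\KK$ and $\tau\colon E_j\to\KK$ be centered at $P$ and $T$, and let $\xi$ be a local parameter at $P$.
Since $P\neq O$, the description of the poles of $\omega$ and \eqref{local} show that
\begin{equation}\label{pole}
  (\sigma\otimes\tau)(w_j)\cdot\sigma(dx/d\xi)\text{ has negative valuation}
  \iff P=F^{6-j}T .
\end{equation}

\begin{lemma}\label{separate}
  Let $r$ be the largest number of points of $Y$ over a point of $D$.
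  \begin{enumerate}[(i)]
    \item We have $\dim_KU\geq r$.
    \item If $Y_1\to Y'\to R$ is an intermediate cover with $U\subset k(Y')$, then $Y_1\to Y'$ is injective on the points over $D$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $T_1,\ldots,T_r$ be distinct points of $Y_1$ over some $a\in D$.
  Choose $\tau_i$ centered at $T_i$ and $\sigma_i$ centered at $F^5T_i$.
  After its rows are scaled as in \eqref{pole}, the matrix $\bigl((\sigma_i\otimes\tau_{i'})(w_1)\bigr)$ has entries of negative valuation exactly on the diagonal.
  So its determinant is nonzero, and the tensor $w_1$ has rank at least $r$.
  This proves (i).

  Suppose that two points $T\neq T'$ over $a\in D$ have the same image in $Y'$.
  Then there are embeddings $\tau,\tau'$ centered at $T,T'$ which agree on $k(Y')$.
  For $\sigma$ centered at $F^5T$ we get $(\sigma\otimes\tau)(w_1)=(\sigma\otimes\tau')(w_1)$, contrary to \eqref{pole}.
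\end{proof}

The next two lemmas are degree computations on $Z$.
Put $L=\bar k(Z)$.
The maps $\sigma\colon Z\to Y$ form a basis of $E^\vee\otimes_KL$.
For a monomial $\mu=\sigma_1\cdots\sigma_n$ in this basis, put
\[
  \mc N_\mu=\bigotimes_{i=1}^n\sigma_i^*\bigl(\Omega_Y(O)\bigr),\qquad
  \mc M_\mu=p_1^*\mc N_\mu\otimes(\psi\times1)^*\mc O(n\Lambda).
\]
These are line bundles on $Z$ and on $Z\times R$.
Since $\Gamma'$ lies over $\Lambda$, the product $\omega_\mu=\prod_i(\sigma_i\times1)^*\omega$ is a regular section of the pullback of $\mc M_\mu$ to $Z\times Y_3$.
Its trace $\Tr\omega_\mu$ along the finite flat map $1\times\pi_3$ is a regular section of $\mc M_\mu$.

For $j=1,2$, let $\gamma_j=(1,F^{3-j}\psi)\colon Z\to Z\times R$.
Then $\gamma_j^*\mc M_\mu=\mc N_\mu(n\psi^*D)$ for both values of $j$, and Lemma \ref{genus} gives
\begin{equation}\label{deg}
  \deg\gamma_j^*\mc M_\mu=n\left(\frac{2g_Y-1}{e}+N\right)\deg\psi\leq\frac{12}{5}\,nN\deg\psi .
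\end{equation}
Because $\pi$ is separable, the pullback of $\pi_3$ along $F^{3-j}\colon R\to R$ has function field $E_j$.
The trace commutes with base change, so
\begin{equation}\label{basechange}
  \gamma_j^*\Tr\omega_\mu=\Tr_{E_j/K}\bigl(\rho_j(\mu)\bigr)\,(dx)^n ,
\end{equation}
where $\rho_j$ and $\Tr_{E_j/K}$ are extended $L$-linearly.

\begin{lemma}\label{moments}
  For every $f\in\mc P_5$ we have $\Tr_{E_1/K}\rho_1(f)=\Tr_{E_2/K}\rho_2(f)$.
\end{lemma}

\begin{proof}
  It is enough to treat a monomial $\mu$ of degree $n\leq5$.
  Let $c\in Z$ lie over $a\in D$, and choose an $\FF_q$-rational local parameter at $a$.
  Write $\xi$ and $\eta$ for its pullbacks to $Z\times R$ through the first and second factors.
  After trivializing $\mc N_\mu$ near $c$, we have
  \[
    \Tr\omega_\mu=\frac{G}{(\xi-\eta^\ell)^n}
  \]
  with $G$ regular at $(c,a)$.
  Pulling back by $\gamma_j$ amounts to setting $\eta=\xi^{q^{3-j}}$.
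  For both values of $j$, therefore,
  \[
    \xi^n\,\gamma_j^*\Tr\omega_\mu\equiv G|_{Z\times\{a\}}\pmod{\xi^q}.
  \]
  So the section $\gamma_1^*\Tr\omega_\mu-\gamma_2^*\Tr\omega_\mu$ of $\mc N_\mu(n\psi^*D)$ vanishes on the divisor $q\psi^*D$, of degree $qN\deg\psi$.
  By \eqref{deg}, this line bundle has degree at most $12N\deg\psi$.
  As $q>12$ the section is zero, and we conclude by \eqref{basechange}.
\end{proof}

\begin{lemma}\label{disc}
  If $U$ generates the field $E_1$, then
  \[
    q^2\delta\leq\frac{24}{5}\,N\sum_{n\geq0}(e-\dim_KU^n).
  \]
\end{lemma}

\begin{proof}
  Call the sum $\nu$.
  Choose monomials $\mu_1,\ldots,\mu_e$ whose images under $\rho_1$ form a basis of $E_1\otimes_KL$ adapted to the filtration by the spaces $U^n\otimes_KL$.
  Their degrees add up to $\nu$.
  The determinant $\Delta=\det\bigl(\Tr\omega_{\mu_i\mu_{i'}}\bigr)$ is a section of $\bigotimes_i\mc M_{\mu_i}^{\otimes2}$.
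  Locally it is the discriminant of $e$ regular functions on the cover $1\times\pi_3$.
  So it vanishes on $Z\times\mathfrak d$, where $\mathfrak d$ is the discriminant divisor of $\pi_3$, which has degree $\delta$.
  The section $\gamma_1^*\Delta$ is nonzero, by \eqref{basechange} and the nondegeneracy of the trace form.
  It vanishes on the divisor $(F^2\psi)^*\mathfrak d$, of degree $q^2\delta\deg\psi$.
  By \eqref{deg}, its line bundle has degree at most $\frac{24}5\nu N\deg\psi$.
\end{proof}

\begin{lemma}\label{light}
  If $\dim_KU>e/2$, then $Y$ has at most $(1+q^{-2})N$ points over $D$.
\end{lemma}

\begin{proof}
  First, $U^2=E_1$.
  Otherwise some nonzero linear form $\lambda$ on $E_1$ would kill $U^2$.
  Then $U$ would be totally isotropic for the nondegenerate pairing $\lambda(uv)$, which its dimension forbids.

  By Lemma \ref{moments}, the trace forms of $E_1$ and $E_2$ pull back to the same bilinear form on $\mc P_2$.
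  This form has rank $e$, because $\rho_1(\mc P_2)=E_1$.
  Hence $\rho_2(\mc P_2)=E_2$, and the kernels of $\rho_1$ and $\rho_2$ on $\mc P_2$ are both equal to the radical.
  We obtain a $K$-linear isometry $\alpha\colon E_1\to E_2$ with $\alpha\rho_1=\rho_2$ on $\mc P_2$.
  For $u\in U$ and $v,v'\in E_1=U^2$, Lemma \ref{moments} gives
  \[
    \Tr\bigl(\alpha(uv)\alpha(v')\bigr)=\Tr(uvv')=\Tr\bigl(\alpha(u)\alpha(v)\alpha(v')\bigr).
  \]
  Thus $\alpha(uv)=\alpha(u)\alpha(v)$.
  Since $U$ generates $E_1$, the map $\alpha$ is an isomorphism of fields.
  It satisfies $(1\otimes\alpha)(w_1)=w_2$.

  Let $\iota\colon Y_2\to Y_1$ be the corresponding isomorphism over $R$, and let $T\in Y_2$ lie over $D$.
  Applying \eqref{pole} with $P=F^4T$ to both $w_1$ and $w_2$, we find that $F^4T=F^5\iota T$.
  Therefore $T=F\iota T$.

  Now form the graphs $\Gamma$ and $\Gamma'$ on $Y_1\times Y_4$ for the maximal curve $Y_1$, and pull them back along
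  \[
    Y_2\to Y_1\times Y_4,\qquad T\mapsto(\iota T,F^2T).
  \]
  The two components of this map have degrees $1$ and $q^2$, so its image is neither $\Gamma$ nor $\Gamma'$.
  By \eqref{seesaw}, the pullback of $\Gamma+\Gamma'$ is an effective divisor of degree $(1+q^2)N$.
  The pullback of $\Gamma$ is defined by the equation $F^2T=F^2(F\iota T)$, so it has multiplicity at least $q^2$ at every point with $T=F\iota T$.
  There are thus at most $(1+q^{-2})N$ such points.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem \ref{main}]
  We use induction on $e$.
  Let $r$ be as in Lemma \ref{separate}.
  By Proposition \ref{total} it suffices to show that $r=1$, so suppose that $r\geq2$.

  The subfield of $E_1$ generated by $U$ is the function field of a curve $Y'$, which is maximal because $Y_1$ covers it.
  If $Y'\neq Y_1$, then $Y'\to R$ is totally ramified over $D$ by induction, and Lemma \ref{separate}(ii) gives $r=1$.
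  So $U$ generates $E_1$.
  By Lemmas \ref{kneser} and \ref{separate}(i), we have $\dim_KU^n\geq\min\{e,(n+1)r/2\}$ for $n\geq1$.
  Hence
  \[
    \sum_{n\geq0}(e-\dim_KU^n)\leq e+\int_1^{2e/r}\Bigl(e-\frac{tr}{2}\Bigr)dt=\frac{e^2}{r}+\frac r4 .
  \]
  Writing $\varepsilon=r/e$, we obtain from Lemma \ref{disc} that
  \begin{equation}\label{key}
    q^2\delta\leq\frac{24}{5}\Bigl(\frac1\varepsilon+\frac\varepsilon4\Bigr)eN .
  \end{equation}

  Suppose that $\varepsilon>\frac12$.
  Then \eqref{key} gives $\delta\leq\frac{51}{5}q^{-2}eN<\frac14eN$.
  The number of points of $Y$ over $D$ is at least $eN-\delta>\frac34eN\geq\frac32N$.
  Since $\dim_KU\geq r>e/2$, this contradicts Lemma \ref{light}.

  Suppose that $\varepsilon\leq\frac12$.
  Each point of $D$ contributes at least $e-r$ to $\delta$, so $\delta\geq(1-\varepsilon)eN$.
  Together with \eqref{key} this gives
  \[
    q^2\varepsilon(1-\varepsilon)\leq\frac{24}{5}\Bigl(1+\frac{\varepsilon^2}{4}\Bigr).
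  \]
  As $q\geq27$, it follows first that $\varepsilon\leq\frac{51}{5}q^{-2}<\frac1{70}$, and then, from the same inequality, that $\varepsilon<5q^{-2}$.
  Therefore $\delta\geq\frac9{10}eN$ and
  \[
    e=r/\varepsilon>\tfrac25q^2>10(q+1).
  \]
  This contradicts Lemma \ref{heavy}.
\end{proof}

\begin{corollary}\label{cor}
  A curve which is maximal over $\FF_{q^6}$ admits a nonconstant $\FF_{q^6}$-morphism to $R$ if and only if it is isomorphic to $R_e$ for some $e$ dividing $m$.
  The genus of such a curve is at most $\frac12(q^4-2q^3+q)$, with equality only for $\widetilde R$.
\end{corollary}

\begin{proof}
  A nonconstant morphism $Y\to R$ is a relative Frobenius map from $Y$ to one of its Galois conjugates, followed by a separable cover.
  By Theorem \ref{main} that conjugate is some $R_e$.
  As $R_e$ is defined over $\FF_3$, we get $Y\cong R_e$.
  Finally, $2g_{R_e}-2=e\kappa-N$ increases with $e$.
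\end{proof}

\begin{remark*}
  The field of definition of the morphism plays no role.
  Every cover between maximal curves whose target has genus at least two is defined over the field of maximality (\cite{MW2}, Lemma 2.2).
\end{remark*}

\section{The Suzuki Curve}\label{sec S}

Now let $q=2q_0^2\geq8$ be an odd power of $2$.
The Suzuki curve $S$, given by $y^q+y=x^{q_0}(x^q+x)$, has $q^2+1$ rational points.
Its cover $\widetilde S$, given by $t^{q-2q_0+1}=x^q+x$, has genus $\frac12(q^3-2q^2+q)$ and is maximal over $\FF_{q^4}$ (\cite{Sk}, Theorem 3.1).

We do not know whether the analogue of Theorem \ref{main} holds for $S$.
The graphs of $F$ and $F^2$ would have to be replaced by those of the identity and $F$.
These cross transversally, so the proof of Lemma \ref{moments} fails.
A count of zeros in the manner of St\"ohr and Voloch \cite{SV} does show that the genus of $\widetilde S$ cannot be exceeded by any sequence of abelian covers over $\FF_q$, whatever their ramification and splitting.

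\begin{proposition}
  Let $Y/\FF_q$ be maximal over $\FF_{q^4}$.
  If $\#Y(\FF_q)=q^2+1$, then $g_Y\leq g_{\widetilde S}$.
  This applies whenever $Y\to S$ is a composite of covers defined over $\FF_q$, each of which is abelian over $\overline\FF_q$.
\end{proposition}

\begin{proof}
  Put $N_i=\#Y(\FF_{q^i})$.
  The Frobenius eigenvalues satisfy $\alpha^4=-q^2$ and $\alpha\bar\alpha=q$, so
  \begin{equation}\label{counts}
  \begin{gathered}
    N_2=q^2+1,\qquad N_3+qN_1=(q+1)(q^2+1),\\
    N_5=q^5+1+q^2(q+1-N_1).
  \end{gathered}
  \end{equation}
  Suppose that $N_1=q^2+1$, and put $D=Y(\FF_q)$.
  Then $N_1=N_2=N_3$.
  As in \eqref{seesaw}, the sum of the graphs $\Gamma=\{Q=F^2P\}$ and $\Gamma'=\{P=F^2Q\}$ in $Y\times Y$ is equivalent to $(q^2+1)(O\times Y+Y\times O)$, for $O\in D$.
  Restriction to the diagonal gives $2D\sim2(q^2+1)O$.
  The Jacobian is supersingular, so it has no points of order $2$, and $D\sim(q^2+1)O$.
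  Hence there is a function $\theta$ with divisor $\Gamma+\Gamma'-D\times Y-Y\times D$.

  The function $\theta(P,FP)$ on $Y$ has divisor $qD+D-D-qD=0$, so it is a constant $c$.
  The function $\theta(F^3Q,Q)$ has divisor $Y(\FF_{q^5})+(q^2-q^3-1)D$, so its degree is $N_5-N_1>0$.
  It takes the value $c$ at each $Q\in Y(\FF_{q^4})\setminus D$, because there $Q=F(F^3Q)$.
  Thus $N_4\leq N_5$, which by \eqref{counts} says that $2g_Y\leq q^3-2q^2+q$.

  For the last assertion it suffices to treat one step $Y\to Y'$ with $\#Y'(\FF_q)=q^2+1$.
  After refining the tower, we may assume that its geometric Galois group $A$ has no nontrivial proper subgroup stable under Frobenius.
  Each fiber over $Y'(\FF_q)$ is then a single point or an $A$-torsor.
  If Frobenius fixes no nonzero element of $A$, each such fiber has exactly one rational point, and $N_1=q^2+1$.
  Otherwise $A$ has prime order $l$ and commutes with $F$, so the points of these fibers have degree $1$ or $l$.
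  By \eqref{counts}, the curve $Y'$ has no points of degree $2$ or $3$.
  Hence $N_1=N_2$ or $N_1=N_3$, and \eqref{counts} again gives $N_1=q^2+1$.
\end{proof}

\end{document}
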